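# Regularized data-driven control as a convex relaxation: a proof by one test point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Dörfler, Coulson, and Markovsky that direct data-driven control with a projection regularizer is, for small weights, a convex relaxation of rank- and causality-constrained subspace predictive control. As printed, the theorem is false, and we give a counterexample with eight data samples. We prove it in every instance in which it is true. The proof evaluates the direct objective at a feasible point, and it uses no exact penalization, duality, or Lipschitz continuity. The same argument determines when their companion theorem on $\ell_1$-regularization holds.

## I. Introduction

A predictive controller can use recorded data in two ways. An *indirect* method fits a predictor and then optimizes over its trajectories, as in subspace predictive control (SPC) [4]. A *direct* method, such as data-enabled predictive control [3], optimizes over combinations of the recorded trajectories [2] and regularizes the coefficients.

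Dörfler, Coulson, and Markovsky [1] connect the two. Their "SPC relaxation" theorem [1, Sec. IV-B], which we take as their main result, asserts that the direct problem with a projection regularizer is a convex relaxation of a structured SPC problem. Their proof deletes the structural constraints, introduces a least-norm inner problem, replaces it by its optimality condition, and applies Clarke's exact penalty principle [12, Prop. 2.4.3]. A companion theorem [1, Sec. IV-C] treats low-rank approximation and the $\ell_1$-norm through sparsity and duality.

The connection has since been studied for exact data [5], through implicit predictors [6], [9], and for causal predictors [8]. Two lines of work are closest to ours. Shang and Zheng [10], [11] have already observed that some claims in [1] need further assumptions. They prove relaxation theorems for modified bi-level problems, using an exact penalty theorem of their own. Mattsson, Bonassi, Breschi, and Schön [7] eliminate the coefficient vector for squared two-norm regularizers and obtain SPC with a penalized slack. For their projection regularizer, the analogue of Theorem 4.1(a) below follows from [7, Thm. 1]. The least-norm vector that we substitute is also not new, and appears in both [1] and [7].

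Our simplification is that a relaxation claim only bounds the direct optimal value from above. One feasible point therefore suffices, and no equivalence of problems has to be established. The argument also reverses, which gives necessary and sufficient conditions for the problems exactly as posed in [1]. These conditions can fail, so neither theorem can be proved without qualification.

Section II fixes notation, and Section III states the problems. Section IV contains the proofs and Section V the counterexamples. Section VI concludes.

## II. Data Matrices and their Projections

Let $w_d$ be a recorded signal with $m$ inputs and $q-m$ outputs. Split its Hankel matrix of depth $T_{\rm ini}+L$ into past and future inputs and outputs, and set
$$
Z=\operatorname{col}(U_p,Y_p,U_f),\qquad H=\operatorname{col}(Z,Y_f).
$$
The prefix $w_{\rm ini}=(u_{\rm ini},y_{\rm ini})$ is fixed. For a future trajectory $w=(u,y)$ of length $L$, we always write $z=\operatorname{col}(u_{\rm ini},y_{\rm ini},u)$. With $\dagger$ denoting the Moore–Penrose inverse, let
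$$
\Pi=Z^\dagger Z,\qquad K_0=Y_fZ^\dagger .
$$
We use two immediate properties of this inverse:
$$
ZZ^\dagger z=z\quad\text{for } z\in\operatorname{im}Z,\qquad (I-\Pi)Z^\dagger=0. \tag{1}
$$

## III. Direct and Indirect Problem Formulations

### A. Control Objective

Each problem involves a tracking cost $c(w)=c_{\rm ctrl}(w-w_r)$ and a set $\mathcal W$ of admissible trajectories. We assume the following throughout.

**(A.1)** The function $c:\mathbb R^{qL}\to\mathbb R_{\ge0}$ is convex and is minimized at $w_r$. The set $\mathcal W$ is closed, convex, and non-empty.

This is contained in the hypotheses of [1]. Optimal values are infima, with $\inf\emptyset=+\infty$.

### B. Indirect Control via Identification

Partition $K=[K_p\ \ K_f]$ according to $w_{\rm ini}$ and $u$. The inner problem of [1, Sec. IV-B] selects
$$
K^\star\in\arg\min_K\big\{\|Y_f-KZ\|_F^2:\ \operatorname{rank}K_p=n,\ K_f\text{ block lower triangular}\big\}. \tag{2}
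$$
The inner problem of [1, Sec. IV-C] selects a signal $\hat w_d$ that minimizes a loss $c_{\rm id}(\hat w_d-w_d)$, subject to its Hankel matrix $\hat H$ having rank $m(T_{\rm ini}+L)+n$.

Fix such minimizers. The problems **SPC**, **LR**, and **LS** minimize $c$ over the respective sets
$$
\begin{aligned}
\mathcal F_{\rm SPC}&=\{w\in\mathcal W:\ y=K^\star z\},\\
\mathcal F_{\rm LR}&=\{w\in\mathcal W:\ \operatorname{col}(z,y)\in\operatorname{im}\hat H\},\\
\mathcal F_{\rm LS}&=\{w\in\mathcal W:\ z\in\operatorname{im}Z,\ y=K_0z\}.
\end{aligned}
$$
Their values are $J_{\rm SPC}$, $J_{\rm LR}$, and $J_{\rm LS}$. The first two are the indirect problems of [1]. We take them to be feasible, since otherwise there is nothing to compare. The third is the least-norm problem that the proof in [1] reaches after deleting the constraints in (2).

### C. Direct Control via Regularization

For $\lambda\ge0$ and a seminorm $h$, the direct problem is
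$$
\mathbf D_\lambda:\qquad V(\lambda)=\inf_{w\in\mathcal W,\ g}\big\{c(w)+\lambda h(g):\ Hg=\operatorname{col}(z,y)\big\}.
$$
Its feasible trajectories form the set $\mathcal F_{\rm D}=\{w\in\mathcal W:\operatorname{col}(z,y)\in\operatorname{im}H\}$.

Following [1, Sec. IV-B], we call $\mathbf D_\lambda$ a *convex relaxation* of a problem with feasible set $\mathcal F$ and value $J$ if

- (i) $\mathbf D_\lambda$ is convex,
- (ii) $\mathcal F\subseteq\mathcal F_{\rm D}$, and
- (iii) $V(\lambda)\le J$.

"For small $\lambda$" means for all $\lambda$ in some interval $[0,\bar\lambda]$ with $\bar\lambda>0$. The main theorem of [1] asserts (i)–(iii) for **SPC** and small $\lambda$, when $c$ is Lipschitz and $h(g)=\|(I-\Pi)g\|_p$.

## IV. Bridging the Formulations with One Test Point

### A. Relaxing Subspace Predictive Control

The following is our main result. It places no assumption on the data.

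**Theorem 4.1 (Projection regularizer).** Let $h(g)=\|(I-\Pi)g\|_p$ with $1\le p\le\infty$.

(a) $\mathbf D_\lambda$ is a convex relaxation of **LS** for every $\lambda\ge0$.

(b) $\mathbf D_\lambda$ is a convex relaxation of **SPC** for small $\lambda$ if
$$
\mathcal F_{\rm SPC}\subseteq\mathcal F_{\rm D}\quad\text{and}\quad\big(\,V(0)<J_{\rm SPC}\ \text{ or }\ J_{\rm LS}\le J_{\rm SPC}\,\big). \tag{3}
$$

(c) Conversely, (3) holds if $\mathbf D_\lambda$ is a convex relaxation of **SPC** for some $\lambda>0$ at which it has a minimizer.

*Proof.* The objective and $\mathcal W$ are convex and the remaining constraint is affine, so (i) holds.

(a) Given $w\in\mathcal F_{\rm LS}$, take $g=Z^\dagger z$. By (1),
$$
Zg=z,\qquad Y_fg=K_0z=y,\qquad h(g)=0.
$$
Hence $w\in\mathcal F_{\rm D}$ and $V(\lambda)\le c(w)$. Taking the infimum over $w$ gives $V(\lambda)\le J_{\rm LS}$.

(b) The inclusion in (3) is (ii). If $J_{\rm LS}\le J_{\rm SPC}$, then (iii) follows from (a). If $V(0)<J_{\rm SPC}$, take a feasible $(w,g)$ with $c(w)<J_{\rm SPC}$. Then, for small $\lambda$,
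$$
V(\lambda)\le c(w)+\lambda h(g)\le J_{\rm SPC}. \tag{4}
$$

(c) Again the inclusion is (ii). By (iii), a minimizer $(w,g)$ satisfies (4). If $h(g)>0$, then $V(0)\le c(w)<J_{\rm SPC}$. If $h(g)=0$, then $g=\Pi g=Z^\dagger z$, so $w\in\mathcal F_{\rm LS}$ and $J_{\rm LS}\le c(w)\le J_{\rm SPC}$. ∎

**Remark 4.2 (Unattained infima).** Without a minimizer, the test point becomes a sequence. Suppose that $V(\lambda)\le J_{\rm SPC}\le V(0)$ for some $\lambda>0$. Every feasible point then has $c(w)\ge J_{\rm SPC}$, so a minimizing sequence satisfies $c(w_k)\to J_{\rm SPC}$ and $h(g_k)\to0$. Conversely, substituting any such feasible sequence proves (iii) for every $\lambda$. Thus, if "$J_{\rm LS}\le J_{\rm SPC}$" in (3) is replaced by the existence of such a sequence, the criterion is necessary and sufficient in all cases. □

The inclusion in (3) is conclusion (ii) itself, and Section V shows that it can fail. We now evaluate (3) in the two regimes discussed in [1]. The first is exact data, for which the fundamental lemma [2] supplies the range hypothesis below.

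**Corollary 4.3 (Exact data).** Let $\operatorname{im}H$ be the set of length-$(T_{\rm ini}+L)$ trajectories of a linear time-invariant plant of order $n$ and lag $\ell\le\min\{T_{\rm ini},L\}$. Let $w_{\rm ini}$ be a trajectory of this plant. With $h$ as in Theorem 4.1, $\mathbf D_\lambda$ is a convex relaxation of **SPC** for every $\lambda\ge0$.

*Proof.* Take a minimal realization, with $L$-step observability matrix $\mathcal O$ and block lower triangular convolution matrix $\mathcal G$. Since $T_{\rm ini}\ge\ell$, the state following a prefix is the image of that prefix under a linear map $X$. Therefore $Y_f=[\mathcal OX\ \ \mathcal G]Z$.

By minimality every state occurs on some trajectory, so $X$ is surjective. Since $L\ge\ell$, the matrix $\mathcal O$ is injective. Hence $\operatorname{rank}\mathcal OX=n$, the minimum in (2) is zero, and $K^\star Z=Y_f$.

Inputs are free, so every $z$ lies in $\operatorname{im}Z$ and $K^\star z=K^\star ZZ^\dagger z=K_0z$. Thus $\mathcal F_{\rm SPC}=\mathcal F_{\rm LS}$, and Theorem 4.1(a) applies. ∎

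The second regime is a long noisy record, for which $H$ typically has full row rank.

**Corollary 4.4 (Noisy data).** Let $H$ have full row rank, and let $h$ be as in Theorem 4.1. Then (i) and (ii) hold for **SPC**, and (iii) holds for small $\lambda$ whenever $J_{\rm SPC}>\inf_{\mathcal W}c$.

Suppose further that $w_r=(u_r,y_r)$ lies in $\mathcal W$ and is the only minimizer of $c$, and write $z_r=\operatorname{col}(u_{\rm ini},y_{\rm ini},u_r)$. Then (iii) holds for small $\lambda$ unless
$$
y_r=K^\star z_r\ne K_0z_r, \tag{5}
$$
in which case it fails for every $\lambda>0$.

*Proof.* Full row rank gives $\mathcal F_{\rm D}=\mathcal W$ and $V(0)=\inf_{\mathcal W}c$. The first claim is now Theorem 4.1(b).

Under the further hypotheses, $V(0)=c(w_r)$. A finite convex function with a unique minimizer has compact sublevel sets [13, Cor. 8.7.1]. So the infimum of $c$ over a closed set equals $c(w_r)$ exactly when that set contains $w_r$. Consequently, (3) fails exactly when $w_r\in\mathcal F_{\rm SPC}\setminus\mathcal F_{\rm LS}$, which is (5).

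For $\lambda>0$, both $w$ and $g=Z^\dagger z+(I-\Pi)g$ are bounded on the feasible sublevel sets of $\mathbf D_\lambda$. A minimizer therefore exists, and parts (b) and (c) of the theorem finish the proof. ∎

The exceptional references in (5) lie in an affine subspace of codimension $(q-m)L$.

### B. Relaxing Low-Rank Approximation

The argument used the regularizer only through its zero set, so it transfers to the $\ell_1$-norm.

**Theorem 4.5 ($\ell_1$-regularizer).** Let $h(g)=\|g\|_1$. Then $\mathbf D_\lambda$ is a convex relaxation of **LR** for small $\lambda$ if $\mathcal F_{\rm LR}\subseteq\mathcal F_{\rm D}$ and at least one of the following holds:

1. $V(0)<J_{\rm LR}$;
2. $w_{\rm ini}=0$, $0\in\mathcal W$, and $c(0)\le J_{\rm LR}$.

Otherwise it is a convex relaxation for no $\lambda>0$. In particular, if $H$ has full row rank, then $J_{\rm LR}>\inf_{\mathcal W}c$ suffices.

*Proof.* Convexity is as before, and the inclusion is (ii). In case 1, use (4) with $J_{\rm LR}$ in place of $J_{\rm SPC}$. In case 2, substitute $(w,g)=(0,0)$.

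Conversely, let (ii) and (iii) hold for some $\lambda>0$. A minimizer $(w,g)$ exists, because $w$ is linear in $g$ and the objective is at least $\lambda\|g\|_1$. If $g\ne0$, then $V(0)\le c(w)<J_{\rm LR}$, which is case 1. If $g=0$, then $w_{\rm ini}=0$ and $w=0$, which gives case 2. ∎

## V. Counterexamples

### A. Failure for the Projection Regularizer

Consider the delay $y(t+1)=u(t)$, with $n=\ell=T_{\rm ini}=1$ and $L=2$. Record an impulse response with two measurement errors $0<\varepsilon\le1$ and $\delta\ge0$:
$$
u_d=(0,0,1,0,0,0,0,0),\qquad y_d=(0,\varepsilon,0,1,0,0,\delta,0).
$$
The data matrices are
$$
Z=\begin{bmatrix}0&0&1&0&0&0\\0&\varepsilon&0&1&0&0\\0&1&0&0&0&0\\1&0&0&0&0&0\end{bmatrix},\qquad
Y_f=\begin{bmatrix}\varepsilon&0&1&0&0&\delta\\0&1&0&0&\delta&0\end{bmatrix}.
$$
Thus $Z$ has full row rank and $\Pi=\operatorname{diag}(1,1,1,1,0,0)$.

Causality forces $(KZ)_{11}=K_{14}=0$, and the last two columns of $KZ$ vanish. The objective in (2) is therefore at least $\varepsilon^2+2\delta^2$. Equality determines $KZ$, and hence $K$, and it holds for the admissible matrix
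$$
K^\star=\left[\begin{array}{cc|cc}1&0&0&0\\0&0&1&0\end{array}\right].
$$
So (2) has a unique solution, which is the true predictor.

Take $w_{\rm ini}=0$, $\mathcal W=\mathbb R^4$, $u_r=(0,1)$, $y_r=(0,0)$, and $c(w)=\|w-w_r\|_1$. All hypotheses of the theorem in [1] hold, including Lipschitz continuity. Since $y_r=K^\star z_r$, we have $J_{\rm SPC}=0$.

In $\mathbf D_\lambda$, the equation $Zg=z$ gives $(g_1,\dots,g_4)=(u_2,u_1,0,-\varepsilon u_1)$. Hence
$$
y_1=\varepsilon u_2+\delta g_6,\qquad y_2=u_1+\delta g_5,\qquad h(g)=\|(g_5,g_6)\|_p .
$$
The first equation implies that every feasible point satisfies
$$
\varepsilon\le\varepsilon|1-u_2|+|y_1|+\delta|g_6|\le c(w)+\delta h(g). \tag{6}
$$

**Case $\delta=0$.** By (6), $w_r\notin\mathcal F_{\rm D}$ and $V(\lambda)\ge\varepsilon>J_{\rm SPC}$. Both (ii) and (iii) fail for every $\lambda$, even $\lambda=0$.

**Case $\delta>0$.** Now $H$ is invertible, so (ii) holds. However,
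$$
V(\lambda)=\varepsilon\min\{1,\lambda/\delta\}. \tag{7}
$$
The lower bound follows from (6). It is attained with $u=u_r$, $g_5=0$, and $g_6\in\{0,-\varepsilon/\delta\}$. Thus (iii) fails for every $\lambda>0$.

The example locates the gap in [1]. Deleting the constraints of (2) changes the entry $K_{14}$ from $0$ to $\varepsilon$. This moves the outer feasible set rather than enlarging it.

### B. Failure for the $\ell_1$-Regularizer

Use the same record with $\varepsilon=\delta=0$, and let $c_{\rm id}$ be a norm. Then $H$ already has the required rank $4$, so $\hat H=H$ and $V(0)=J_{\rm LR}$. By Theorem 4.5, (iii) fails for every $w_{\rm ini}\ne0$ and every $\lambda>0$.

The companion theorem in [1] also states (ii) for pairs $(w,g)$, with the same $g$ in both problems. For a feasible indirect problem, this forces $\ker\hat H\subseteq\ker H$, since any vector of $\ker\hat H$ can be added to $g$. That is impossible when noise makes $\operatorname{rank}H>\operatorname{rank}\hat H$. For this reason Theorem 4.5 states (ii) for trajectories.

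## VI. Discussion and Conclusions

Wherever the two relaxation theorems of [1] hold, they follow by substituting feasible points into the direct objective. The proof also separates two effects. When $V(0)$ lies strictly below the indirect value, the small-weight bound holds for every regularizer. What distinguishes the projection regularizer is that it charges nothing for least-squares predictions, so it relaxes **LS** at every weight. Like those of [1], our statements concern predicted open-loop costs and give no guarantee on realized performance.

## Appendix

The proof in [1] passes through a further claim: for large $\lambda$, the problems $\mathbf D_\lambda$ and **LS** are equivalent. This is not part of the theorem and was not used above. For completeness, we derive it under an interior-point condition by the standard Slater-point argument; see [11] for related exact penalty results. By (7), the threshold must depend on the data.

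**Proposition A.1 (Large weights).** Let $\mathcal W=\mathcal U\times\mathcal Y$ and $h(g)=\|(I-\Pi)g\|_p$. Suppose that $(\bar u,\bar y)\in\mathcal F_{\rm LS}$ and that $\mathcal Y$ contains the closed Euclidean ball of radius $\rho>0$ about $\bar y$. Let $\bar c$ be the maximum of $c(\bar u,\cdot)$ on that ball. If
$$
\lambda>\lambda^\star:=\|Y_f\|_{p\to2}\,(\bar c-J_{\rm LS})/\rho,
$$
then $\mathbf D_\lambda$ and **LS** have the same value and the same optimal trajectories.

*Proof.* For a feasible $(w,g)$, put $e=y-K_0z=Y_f(I-\Pi)g$ and $s=\|e\|_2/\rho$. If $s=0$, then $w\in\mathcal F_{\rm LS}$. If $s>0$, then the convex combination
$$
\frac{w+s\,(\bar u,\ \bar y-e/s)}{1+s}
$$
lies in $\mathcal F_{\rm LS}$. In either case $(1+s)J_{\rm LS}\le c(w)+s\bar c$, so $J_{\rm LS}\le c(w)+\lambda^\star h(g)$.

The direct objective is therefore at least $J_{\rm LS}+(\lambda-\lambda^\star)h(g)$. Together with Theorem 4.1(a), this gives $V(\lambda)=J_{\rm LS}$. It also shows that every minimizer has $h(g)=0$, so its trajectory solves **LS**. Conversely, any solution of **LS** attains $V(\lambda)$ with $g=Z^\dagger z$. ∎

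## References

[1] F. Dörfler, J. Coulson, and I. Markovsky, "Bridging direct and indirect data-driven control formulations via regularizations and relaxations," *IEEE Trans. Autom. Control*, vol. 68, no. 2, pp. 883–897, 2023. arXiv:2101.01273.

[2] J. C. Willems, P. Rapisarda, I. Markovsky, and B. De Moor, "A note on persistency of excitation," *Syst. Control Lett.*, vol. 54, no. 4, pp. 325–329, 2005.

[3] J. Coulson, J. Lygeros, and F. Dörfler, "Data-enabled predictive control: In the shallows of the DeePC," *European Control Conf.*, pp. 307–312, 2019.

[4] W. Favoreel, B. De Moor, and M. Gevers, "SPC: Subspace predictive control," *IFAC Proc. Volumes*, vol. 32, no. 2, pp. 4004–4009, 1999.

[5] F. Fiedler and S. Lucia, "On the relationship between data-enabled predictive control and subspace predictive control," *European Control Conf.*, pp. 222–229, 2021.

[6] M. Klädtke and M. Schulze Darup, "Implicit predictors in regularized data-driven predictive control," arXiv:2307.10750, 2023.

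[7] P. Mattsson, F. Bonassi, V. Breschi, and T. B. Schön, "On the equivalence of direct and indirect data-driven predictive control approaches," arXiv:2403.05860, 2024.

[8] M. Sader, Y. Wang, D. Huang, C. Shang, and B. Huang, "Causality-informed data-driven predictive control," arXiv:2311.09545, 2023.

[9] M. Klädtke and M. Schulze Darup, "On data usage and predictive behavior of data-driven predictive control with 1-norm regularization," arXiv:2505.22307, 2025.

[10] X. Shang and Y. Zheng, "Convex approximations for a bi-level formulation of data-enabled predictive control," *Learning for Dynamics and Control Conf.*, 2024. arXiv:2312.15431.

[11] X. Shang and Y. Zheng, "Regularization in data-driven predictive control: A convex relaxation perspective," arXiv:2509.09027, 2025.

[12] F. H. Clarke, *Optimization and Nonsmooth Analysis*. SIAM, 1990.

[13] R. T. Rockafellar, *Convex Analysis*. Princeton Univ. Press, 1970.
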